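# Complexity reduction for mad families can fail at every higher projective level

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Törnquist [T1] proved in ZFC that if there is a $\boldsymbol\Sigma^1_2$ mad family, then there is a $\boldsymbol\Pi^1_1$ mad family. (Mad families are infinite throughout.) To lift such *complexity reductions* to higher levels, Fischer, Khomskii, Li and Millhouse [FKLM] use the principle of *functional projection*:

> $\boldsymbol\Pi^1_n$-FP: every $\boldsymbol\Sigma^1_{n+1}$ set is the domain of a function into $\omega^\omega$ with $\boldsymbol\Pi^1_n$ graph.

The best previous results are these.

* Kanovei and Lyubetsky proved that FP holds at all levels in $L$ [KL2], and that it can fail at levels $n\ge2$ [KL1].
* The main theorem of [FKLM] is that FP holds at all levels in $L[U]$. That paper also shows that a $\boldsymbol\Sigma^1_m$-good wellorder of the reals gives $\boldsymbol\Pi^1_n$-FP for $n\ge m+1$.
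* Under $\boldsymbol\Pi^1_n$-FP, the reduction from $\boldsymbol\Sigma^1_{n+1}$ to $\boldsymbol\Pi^1_n$ holds for mad families, maximal independent and maximal ideal independent families, maximal towers and linear towers, and Hausdorff gaps [FKLM]. For ultrafilter bases it holds in ZFC [Sc].
* Under $V=L$ there are $\Pi^1_1$ Hamel bases (Miller [Mi]; see also Wang [W]). No reduction theorem was known for Hamel bases.

The paper [FKLM] asks whether its reductions are provable in ZFC or can consistently fail, and whether there is a reduction for Hamel bases. Our main result answers the first question for mad families at every level, without large cardinals.

**Theorem A.** *For each $n\ge2$ there is a cardinal-preserving forcing extension of $L$ in which $\mathfrak p=\mathfrak c=\aleph_2$, there is a lightface $\Delta^1_{n+1}$ mad family, and there is no boldface $\boldsymbol\Pi^1_n$ mad family.*

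Thus Törnquist's reduction is independent of ZFC at every level $n\ge 2$. Our second result generalizes the $L[U]$ theorem and removes inner model theory from its proof.

**Theorem B.** *For every $n\ge1$, $\boldsymbol\Sigma^1_{n+1}$-uniformization implies $\boldsymbol\Pi^1_n$-FP.*

We also obtain new reductions, two of them in ZFC.

**Theorem C.** *Let $n\ge1$.*

1. *If there is a $\boldsymbol\Sigma^1_{n+1}$ maximal linear tower, then there is a $\boldsymbol\Pi^1_n$ one.*
2. *Assume $\boldsymbol\Pi^1_n$-FP. If some $\boldsymbol\Sigma^1_{n+1}$ Hamel basis contains a perfect set, then so does some $\boldsymbol\Pi^1_n$ Hamel basis. Both hypotheses hold if the reals have a $\boldsymbol\Sigma^1_{n+1}$-good wellorder.*
3. *If there is a $\boldsymbol\Sigma^1_2$ Hamel basis, then there is a $\boldsymbol\Pi^1_1$ Hamel basis containing a perfect set.*

Good wellorders have order type $\omega_1$ here. We do not decide whether FP can be dropped for the remaining families of [FKLM], or whether the perfect set hypothesis in C(2) is needed when $n\geq2$.

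Theorem B is proved in §2, Theorem A in §§3–6, and Theorem C in §7.

## 2. Uniformization implies functional projection

*Proof of Theorem B.* Let $P_0$ be $\boldsymbol\Sigma^1_{n+1}$. We define sets $P_k$ and $Q_k$ recursively. Given a $\boldsymbol\Sigma^1_{n+1}$ set $P_k$ of tuples $(x,y_0,\dots,y_{k-1})$, choose a $\boldsymbol\Pi^1_n$ set $Q_k$ of tuples $(x,y_0,\dots,y_k)$ that projects onto $P_k$. Let $P_{k+1}\subseteq Q_k$ be a $\boldsymbol\Sigma^1_{n+1}$ uniformization of $Q_k$ in the last coordinate. The set
$$F=\{(x,\langle y_k:k<\omega\rangle):\forall k\ (x,y_0,\dots,y_k)\in Q_k\}$$
is $\boldsymbol\Pi^1_n$, being a countable intersection of such sets.

Since $P_{k+1}\subseteq Q_k$ and $Q_{k+1}$ projects onto $P_{k+1}$, we have
$$(x,\vec y)\in F\iff\forall k\ (x,y_0,\dots,y_k)\in P_{k+1}.$$
The set $P_{k+1}$ is the graph of a function with domain $P_k$. So there is exactly one such $\vec y$ when $x\in P_0$, and none otherwise. ∎

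**Corollary 2.1.**

1. *A $\boldsymbol\Sigma^1_m$-good wellorder, $m\ge2$, gives $\boldsymbol\Pi^1_n$-FP for all $n\ge m-1$. In particular FP holds at all levels in $L$ and in $L[U]$.*
2. *In the canonical model $M_k$ with $k$ Woodin cardinals, $\boldsymbol\Pi^1_n$-FP holds if and only if $n$ is odd or $n>k$.*
3. *FP at all levels is consistent with $\mathsf{MA}+\mathfrak c=\aleph_3$.*

*Proof.* (1) Such a wellorder gives $\boldsymbol\Sigma^1_j$-uniformization for all $j\ge m$ (Addison; see [Mo, 5A]). Level $n=1$ always holds by Kondô's theorem.

(2) The model $M_k$ has a $\Sigma^1_{k+2}$-good wellorder [St], so (1) covers $n>k$. It satisfies $\boldsymbol\Pi^1_k$-determinacy [MS]. By [FKLM, §2], $\boldsymbol\Delta^1_{2j}$-determinacy implies that FP fails at level $2j$ and holds at level $2j+1$.

(3) Hoffelner [H] constructs a model of $\mathsf{MA}+\mathfrak c=\aleph_3$ with $\boldsymbol\Sigma^1_j$-uniformization for all $j\ge2$. ∎

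Hence $M_k$ has $\boldsymbol\Pi^1_{k+1}$ examples of all the families treated in [FKLM], and, by Theorem C, a $\boldsymbol\Pi^1_{k+1}$ Hamel basis.

## 3. The forcing

Fix $n\ge2$ and put $h=n-1$. We add a generic mad family together with many decoys. A $\Sigma^1_{n+1}$ formula will distinguish members of the family from decoys, but $\Pi^1_n$ formulas will not.

The construction adapts several known devices: Hechler's forcing for a mad family, Jensen–Solovay almost disjoint coding, Galvin's colourings under CH, generic coding locations as used by Hoffelner, and the back-and-forth trees of computable structure theory (Ash–Knight, Hirschfeldt–White). Section 6 combines an idea from Törnquist's treatment of Solovay's model [T2] with the Shelah–Steprāns property of mad families (see [BGHR]).

The forcing is defined in $L$. All closed sets, names and isomorphisms below belong to $L$ unless stated otherwise. *Small* means of size at most $\aleph_1$. We identify subsets of $\omega$ with their characteristic functions, write $\oplus$ for the usual join, and write $\sqsubseteq$ for "is an initial segment of".

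### 3.1. A colouring

Let $\mathbb T$ be the set of functions in $L_{\omega_1}$ whose domain is an ordinal, ordered by extension. It is a countably closed tree of size $\aleph_1$.

**Lemma 3.1.** *There is $d:[\mathbb T]^2\to2^{<\omega}$, $\Sigma_1$-definable over $L_{\omega_1}$ without parameters, with the following properties.*

(a) *For every $u\in\mathbb T$ and finite $F\subseteq\mathbb T$ there is $v\supsetneq u$ outside $F$ with $d(w,v)=\emptyset$ for all $w\in F$.*

(b) *The following holds in every countably closed forcing extension of $L$. Let $E_\nu\subseteq\mathbb T$, for $\nu<\omega_1$, be finite and pairwise disjoint, let $v_\nu\in E_\nu$, and let $z\in2^{<\omega}$. Then there are $\nu\ne\mu$ such that $d(v_\nu,v_\mu)=z$ and $d(u,v)=\emptyset$ for every other pair $(u,v)\in E_\nu\times E_\mu$.*

*Proof.* We use recursion along $<_L$. For $v\in\mathbb T$ let $P_v=\{u\in\mathbb T:u<_Lv\}$. Let $N_v$ be the least $L_\delta\models\mathrm{ZF}^-$ that contains $v$, $P_v$ and $d\restriction[P_v]^2$. It is countable. Let $d(\cdot,v)$ be the $<_L$-least function $P_v\to2^{<\omega}$ such that:

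* it is generic over $N_v$ for the poset of finite partial functions;
* if $v$ has a last entry, and that entry is a finite set $F\subseteq\mathbb T$, then it takes the value $\emptyset$ on $F$.

In the second clause $F\subseteq P_v$ automatically. This is a $\Sigma_1$ recursion, and $v=u^\frown\langle F\rangle$ witnesses (a).

For (b), the sequence $\langle(E_\nu,v_\nu):\nu<\omega\rangle$ lies in some countable $L_\gamma$. Choose $\mu$ with $E_\mu\cap L_\gamma=\emptyset$, and list $E_\mu$ as $w_1<_L\dots<_Lw_m$. Let $Y_0=\omega$. Let $Y_j$ be the set of $\nu\in Y_{j-1}$ such that $d(\cdot,w_j)$ has the required values on $E_\nu$. Both $Y_{j-1}$ and the above sequence belong to $N_{w_j}$. So, by genericity, if $Y_{j-1}$ is infinite then so is $Y_j$. Any $\nu\in Y_m$ works. ∎

### 3.2. Coordinates and conditions

By simultaneous recursion we give each $i<\omega_2$ a *specification* and define posets $\mathbb P_S$. There are three kinds of coordinates. Those of the first two kinds are called *nodes*.

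* A **root** $i$ has height $h$. It is specified by a colour in $\{0,1\}$ and a set $Z_i\subseteq i$ of roots. Roots $j<i$ are *adjacent* if $j\in Z_i$ or both have colour 1.
* A **child** $i$ is specified by a colour in $\{0,1\}$ and a parent $i^-<i$, which is a node of positive height. The height of $i$ is one less than that of $i^-$. We require that nodes of height 0 have colour 0, and that the parent of a child of colour 0 has colour 1.
* An **auxiliary** coordinate $i$ is specified by a closed set $M_i\subseteq i$ and a sequence $\langle\dot x^i_\gamma:\gamma<\omega_1\rangle$ of $M_i$-names.

Here $S\subseteq\omega_2$ is *closed* if it is closed under parents and $M_i\subseteq S$ for all auxiliary $i\in S$. Every ordinal $\le\omega_2$ is closed. An *$S$-name* is a small set $\dot x\subseteq\omega\times\mathbb P_S$, read as a name for a subset of $\omega$.

At each stage there are at most $2^{\aleph_1}=\aleph_2$ possible specifications. By bookkeeping we arrange:

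> Every specification that is possible at some stage is used at cofinally many coordinates.

A **condition** $p$ consists of the following data.

* A function $\sigma^p$ from the children to $\mathbb T$, equal to $\emptyset$ outside a countable set, its support.
* A *length* $\ell^p<\omega$ and a finite set $D^p\subseteq\omega_2$ closed under parents.
* For each $i\in D^p$, a set $s^p_i\subseteq\ell^p$ and a finite set $F^p_i$.

For a root, $F^p_i=\emptyset$. For an auxiliary coordinate, $F_i^p\subseteq\omega_1$. For a child, $F^p_i$ is a set of initial segments of $\sigma^p(i)$, and we require
$$d(u,v)\sqsubseteq z^p_i:=(s^p_{i^-}\oplus s^p_i)\restriction2\ell^p\qquad\text{for all distinct }u,v\in F^p_i.\tag{1}$$

For closed $S$, the poset $\mathbb P_S$ consists of the conditions $p$ for which $D^p$ and the support of $\sigma^p$ lie in $S$. The restriction $p\restriction S$ discards the coordinates outside $S$ and keeps the length. Put $\mathbb P=\mathbb P_{\omega_2}$.

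We let $q\le p$ if the following hold.

* **(O0)** $\sigma^q$ extends $\sigma^p$ coordinatewise, $\ell^q\ge\ell^p$ and $D^q\supseteq D^p$. For $i\in D^p$ we have $s^q_i\cap\ell^p=s^p_i$ and $F^q_i\supseteq F^p_i$.
* **(O1)** If $i,j\in D^p$ are adjacent roots, then $s^q_i\cap s^q_j\subseteq\ell^p$.
* **(O2)** If $i\in D^p$ is auxiliary, $\gamma\in F^p_i$ and $k\in s^q_i\setminus\ell^p$, then $q\restriction M_i\Vdash_{\mathbb P_{M_i}}k\notin\dot x^i_\gamma$.

The recursion is legitimate because $M_i\subseteq i$. Restriction to a closed set preserves $\le$, and transitivity follows by induction. Clauses (O1) and (O2) constrain only new points of the sets $s_i$. In particular $p\le p\restriction S$.

Suppose $q\in\mathbb P_S$ and $q\le p\restriction S$. Let $q\sqcup p$ have length $\ell^q$, agree with $q$ on $S$, and agree with $p$ outside $S$. It is a condition, because the strings $z_i$ only get longer. It adds no points to any $s_i^p$ with $i\notin S$, so
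$$q\sqcup p\le q,p\qquad\text{and}\qquad(q\sqcup p)\restriction S=q.$$
Hence $\mathbb P_S$ is a complete suborder of $\mathbb P_T$ whenever $S\subseteq T$ are closed.

Fix a $\mathbb P$-generic $G$ over $L$. Put $G_S=G\cap\mathbb P_S$ and
$$\mathbb P_T/G_S=\{p\in\mathbb P_T:p\restriction S\in G_S\}.$$
As usual, $G_T$ is generic for this quotient over $L[G_S]$. Also, an open subset of $\mathbb P_T$ in $L$ that is dense below $p\in\mathbb P_T/G_S$ contains an extension of $p$ in the quotient. Unless stated otherwise, $\Vdash$ is the forcing relation of $\mathbb P$ over $L$.

### 3.3. Chain conditions

For closed $S$, let $\mathbb A_S$ be the countable support product of copies of $\mathbb T$ indexed by the children in $S$. It is countably closed and, by CH, $\aleph_2$-cc.

Strengthening only $\sigma^p$ gives an extension of $p$. So $p\mapsto\sigma^p$ is a projection from $\mathbb P_S$ onto $\mathbb A_S$. Let $g_S$ be the induced generic filter and let
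$$\mathbb C_S=\{p\in\mathbb P_S:\sigma^p\in g_S\}.$$
Then $\mathbb P_S$ is equivalent to $\mathbb A_S*\dot{\mathbb C}_S$. Let $\Lambda_i\subseteq\mathbb T$ be the generic branch at the child $i$. Distinct branches $\Lambda_i$ have countable intersection.

**Lemma 3.2.** *Work in $L[g_S]$. Let $p_\nu\in\mathbb C_S$, let $v_\nu\in\mathbb T$ be distinct $(\nu<\omega_1)$, and let $z\in2^{<\omega}$. Suppose that for each child $i\in S$, either*

* *$\Lambda_i$ contains only countably many $v_\nu$, or*
* *$i\in D^{p_\nu}$ and $z_i^{p_\nu}=z$ for all $\nu$.*

*Then there are $\nu\neq\mu$ such that $p_\nu,p_\mu$ are compatible in $\mathbb C_S$ and $d(v_\nu,v_\mu)=z$.*

*Proof.* Thin out so that the lengths agree, the sets $D^{p_\nu}$ form a $\Delta$-system with kernel $D$, and $s_i^{p_\nu}$ is independent of $\nu$ for $i\in D$. Arrange also that for each child $i\in D$ the sets $F_i^{p_\nu}$ form a $\Delta$-system, with kernel $F_i$. After discarding countably many $\nu$, for each child $i\in D$ either no $v_\nu$ lies in $\Lambda_i$, or $z_i^{p_\nu}=z$ for all $\nu$. Put
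$$E_\nu=\{v_\nu\}\cup\bigcup\{F_i^{p_\nu}\setminus F_i: i\in D\text{ a child}\}.$$
Each point lies in only finitely many $E_\nu$, so we may assume that these sets are pairwise disjoint. Take $\nu,\mu$ from Lemma 3.1(b).

Form the coordinatewise union of $p_\nu$ and $p_\mu$. A new instance of (1) concerns a child $i\in D$ and a pair in $E_\nu\times E_\mu$. Either this pair has $d$-value $\emptyset$, or it is $(v_\nu,v_\mu)$. In the second case $v_\nu\in\Lambda_i$, so the value is $z=z_i^{p_\nu}$. Thus the union is a condition in $\mathbb C_S$. It has the same length as $p_\nu$ and $p_\mu$, so it extends both. ∎

Taking $v_\nu=\langle\nu\rangle$ shows that $\mathbb C_S$ is ccc. We record the consequences.

* **(P1)** $\mathbb P$ is $\aleph_2$-cc and preserves cardinals. Every name for a subset of $\omega$ is equivalent to an $S$-name for some small closed $S$. One such $S$ suffices for $\aleph_1$ many names.
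* **(P2)** Every real of $L[G_S]$ is the value of a countable $S$-name. Indeed, a nice $\mathbb C_S$-name is countable and therefore lies in $L$. Hence $L[G]\models\mathfrak c\le\aleph_2$, and $L[G_S]\models\mathrm{CH}$ for small $S$.

## 4. The definable mad family

Put $a_i=\bigcup\{s_i^p:p\in G,\ i\in D^p\}$ and
$$A=\{a_i:i\text{ is a root of colour }1\}.$$
We can extend any condition by enlarging $D^p$, by increasing the length, or by increasing the length and adding a new point to $s_i$ for a single node $i$. So the sets $a_i$, for nodes $i$, are infinite and distinct. By (O1), $A$ is almost disjoint.

For closed $S$, let $\mathcal I_S\in L[G_S]$ be the collection of sets $m\cup\bigcup_{j\in J}a_j$, where $m<\omega$ and $J$ is a finite set of colour 1 roots in $S$. Call a colour 1 root $i\notin S$ *free over $S$* if all roots in $S$ adjacent to it have colour 1. Any colour 1 root $i$ above $S$ with $Z_i=\emptyset$ is free over $S$.

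**Lemma 4.1.** *Let $i$ be free over $S$. Let $\mathcal E\in L[G_S]$ be a family of finite subsets of $\omega$ such that each $I\in\mathcal I_S$ is disjoint from some member of $\mathcal E$. Then $a_i$ includes a member of $\mathcal E$.*

*Proof.* Let $p\in\mathbb P_{S\cup\{i\}}/G_S$ with $i\in D^p$. Choose $t\in\mathcal E$ disjoint from $\ell^p$ and from $a_j$ for every colour 1 root $j\in D^p\cap S$. Choose $u\in G_S$ below $p\restriction S$ with $t\subseteq\ell^u$. Add $t$ to $s_i$ in $u\sqcup p$. Since $i$ is free over $S$, the result satisfies (O1) and extends $p$ in the quotient. The lemma follows by genericity. ∎

It follows that **$A$ is mad**. Suppose that an infinite $y$ is almost disjoint from all members of $A$. Choose a small closed $S$ with $y\in L[G_S]$, and $i$ free over $S$. Applying the lemma to $\{\{k\}:k\in y\setminus m\}$ for each $m$ shows that $a_i\cap y$ is infinite, a contradiction.

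**Lemma 4.2.** *Let $i$ be auxiliary, and let $x_\gamma$ be the value of $\dot x^i_\gamma$. Then $a_i\cap x_\gamma$ is finite for every $\gamma$. If $y\in L[G_{M_i}]$ is not almost covered by finitely many $x_\gamma$, then $a_i\cap y$ is infinite.*

*Proof.* Densely many $p$ have $\gamma\in F_i^p$, so (O2) gives the first claim.

For the second, let $p\in\mathbb P_{M_i\cup\{i\}}/G_{M_i}$ with $i\in D^p$. Choose an arbitrarily large $k\ge\ell^p$ in $y\setminus\bigcup_{\gamma\in F^p_i}x_\gamma$. Choose $u\in G_{M_i}$ below $p\restriction M_i$, with $\ell^u>k$, that forces $k\notin\dot x^i_\gamma$ for all $\gamma\in F_i^p$. Adding $k$ to $s_i$ in $u\sqcup p$ gives an extension of $p$ in the quotient. ∎

By (P1), the bookkeeping and Lemma 4.2, the model $L[G]$ satisfies:

* **(P3)** Let $\mathcal X,\mathcal Y\subseteq\mathcal P(\omega)$ have size at most $\aleph_1$, and suppose no member of $\mathcal Y$ is almost covered by finitely many members of $\mathcal X$. Then some $w$ has finite intersection with each member of $\mathcal X$ and infinite intersection with each member of $\mathcal Y$.

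Taking $\mathcal Y=\{\omega\}$ gives $\mathfrak p=\mathfrak c=\aleph_2$.

Call $x\in2^\omega$ *coded* if there is an uncountable $H\subseteq\mathbb T$ with $d(u,v)\sqsubseteq x$ for all distinct $u,v\in H$.

**Lemma 4.3.** *In $L[G]$, the coded reals are exactly the reals $a_{i^-}\oplus a_i$ for children $i$. They form a lightface $\Sigma^1_3$ set.*

*Proof.* For a child $i$, the union of the sets $F_i^p$ with $p\in G$ is uncountable, by Lemma 3.1(a) and genericity. By (1), it witnesses that $a_{i^-}\oplus a_i$ is coded.

For the converse, work in $L[g_{\omega_2}]$ with the forcing $\mathbb C_{\omega_2}$. Suppose $p$ forces that $\dot H$ witnesses that $\dot x$ is coded, and that $\dot x$ is none of the reals $a_{i^-}\oplus a_i$. Choose distinct $v_\nu$ and conditions $p_\nu\le p$ forcing $v_\nu\in\dot H$, for $\nu<\omega_1$. There are two cases.

* Some $\Lambda_i$ contains uncountably many $v_\nu$. We may assume it contains them all, so that every other $\Lambda_j$ contains only countably many. Extend each $p_\nu$ so that $i\in D^{p_\nu}$ and $p_\nu$ forces $z_i^{p_\nu}\not\sqsubseteq\dot x$. Thin out so that $z_i^{p_\nu}$ is a fixed string $z$.
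* Every $\Lambda_i$ contains only countably many $v_\nu$. Extend the $p_\nu$ to decide $\dot x(0)$. Thin out so that they all force $z\not\sqsubseteq\dot x$ for one string $z$ of length 1.

In both cases Lemma 3.2 gives compatible $p_\nu,p_\mu$ with $d(v_\nu,v_\mu)=z$. A common extension forces both $z\sqsubseteq\dot x$ and $z\not\sqsubseteq\dot x$, a contradiction.

To compute the complexity, fix an injective enumeration $\langle\tau_\xi:\xi<\omega_1\rangle$ of $\mathbb T$ and an almost disjoint family $\langle y_{\alpha,k}:\alpha<\omega_1,k<\omega\rangle$, both $\Sigma_1$-definable over $L_{\omega_1}$ without parameters. For $w\subseteq\omega$ put
$$w_\alpha=\{k:w\cap y_{\alpha,k}\text{ is infinite}\}.$$
By (P3), every $\omega_1$-sequence of reals has the form $\langle w_\alpha:\alpha<\omega_1\rangle$. So $x$ is coded if and only if
$$\exists w\ \forall\alpha<\beta<\omega_1\ \big[\,w_\alpha,w_\beta\text{ code distinct ordinals }\xi,\eta\text{ with }d(\tau_\xi,\tau_\eta)\sqsubseteq x\,\big].$$
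Since $\omega_1=\omega_1^L$, the bracketed statement is $\Delta_1$ over the hereditarily countable sets. The part following $\exists w$ is therefore $\Pi_1$ over them, and so is $\Pi^1_2$ [J, Lemma 25.25]. ∎

**Lemma 4.4.** *$A$ is lightface $\Delta^1_{n+1}$.*

*Proof.* Let $C(x,y)$ say that $x\oplus y$ is coded. Define
$$\theta_1(x)\equiv\exists y\,C(x,y),\qquad\theta_{k+1}(x)\equiv\exists y\,\big(C(x,y)\wedge\neg\theta_k(y)\big).$$
The formula $\theta_k$ is $\Sigma^1_{k+2}$. A node of positive height has colour 1 exactly when it has a child of colour 0. By induction on $k\ge1$, a node $i$ of height $k$ therefore has colour 1 exactly when $\theta_k(a_i)$ holds.

Every root of colour 1 has a descendant of height 0. Hence $x\in A$ if and only if
$$\theta_h(x)\wedge\exists y_0,\dots,y_h\,\Big(y_0=x\wedge\bigwedge_{k<h}C(y_k,y_{k+1})\Big).$$
This is $\Sigma^1_{h+2}=\Sigma^1_{n+1}$. By maximality, $x\in A$ also holds exactly when $x$ is infinite and almost disjoint from every member of $A\setminus\{x\}$. That definition is $\Pi^1_{n+1}$. ∎

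## 5. Formulas of level $n$ cannot see the colours of roots

An *isomorphism* is a bijection $\pi:S\to S'$ between small closed sets that preserves kinds, heights, parents, adjacency and non-adjacency, and satisfies
$$M_{\pi i}=\pi[M_i],\qquad\dot x^{\pi i}_\gamma=\pi\dot x^i_\gamma$$
for auxiliary $i$. Here $\pi$ acts on conditions and names by relabelling coordinates. It need not preserve colours or the order of the ordinals. By induction on the least ordinal including $S$, it induces an isomorphism $\mathbb P_S\cong\mathbb P_{S'}$.

Call $\pi$ a *$k$-isomorphism* if it preserves the colours of nodes of height at most $k$.

A map $c$ from the nodes of a closed set to $\{0,1\}$ is *legal* if:

* nodes of height 0 have value 0;
* the parent of a child with value 0 has value 1;
* distinct roots with value 1 are adjacent.

The actual colouring is legal.

**Lemma 5.1.** *Let $\pi:S\to S'$ be an isomorphism, let $T\supseteq S$ be small and closed, and let $S'\subseteq\beta<\omega_2$. Let $c$ be legal on $T$, with $c(i)$ equal to the colour of $\pi i$ for all nodes $i\in S$. Then $\pi$ extends to an isomorphism $\pi'$ with domain $T$ such that:*

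1. *$\pi'i$ has colour $c(i)$ for every node $i\in T$;*
2. *$\pi'[T\setminus S]$ lies above $\beta$;*
3. *a root in $\pi'[T\setminus S]$ is adjacent to a root in $\beta\setminus S'$ only if both have colour 1.*

*Proof.* Treat the coordinates $i\in T\setminus S$ in increasing order. At each step the current domain $S\cup(T\cap i)$ and its image are small and closed. Choose $\pi'i$ above $\beta$ and all previous values, with the following specification.

* If $i$ is a root, use colour $c(i)$, and let $Z_{\pi'i}$ be the image of the set of roots in the current domain adjacent to $i$.
* If $i$ is a child, use colour $c(i)$ and parent $\pi'(i^-)$.
* If $i$ is auxiliary, use $\pi'[M_i]$ and the names $\pi'\dot x^i_\gamma$.

Legality ensures that these specifications are allowed, and that the automatic adjacency of colour 1 roots creates no unwanted edge in the image. The bookkeeping supplies the required coordinates. ∎

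**Lemma 5.2.** *Let $k<h$, let $\pi:S\to S'$ be a $k$-isomorphism, and let $\psi$ be $\Sigma^1_{k+2}$ or $\Pi^1_{k+2}$. For $p\in\mathbb P_S$ and any finite tuple $\dot z$ of $S$-names,*
$$p\Vdash\psi(\dot z)\iff\pi p\Vdash\psi(\pi\dot z).$$
*In particular, this holds for $\Pi^1_n$ formulas whenever $\pi$ preserves the colours of all children.*

*Proof.* For $k=0$, Shoenfield absoluteness lets us evaluate the two sides in the isomorphic posets $\mathbb P_S$ and $\mathbb P_{S'}$.

Assume the lemma for $k$, and let $\pi$ be a $(k+1)$-isomorphism, where $k+1<h$. We claim that $\pi$ extends to a $k$-isomorphism on any small closed $T\supseteq S$. On $S$, let $c(i)$ be the colour of $\pi i$. On $T\setminus S$, let $c$ be

* 0 on roots,
* 1 on children of height greater than $k$,
* the actual colour on nodes of height at most $k$.

We check that $c$ is legal. It is legal on $S$, all roots with value 1 lie in $S$, and nodes of height 0 have value 0. Let $i\in T\setminus S$ be a child with $c(i)=0$. Then $i$ has colour 0 and height at most $k$. Its parent has colour 1 and height at most $k+1<h$. So $c(i^-)=1$, whether or not $i^-\in S$. Lemma 5.1 now gives the claim. The claim applies equally to $\pi^{-1}$.

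Suppose $p\Vdash\exists w\,\chi(\dot z,w)$, where $\chi$ is $\Pi^1_{k+2}$. By the maximal principle and (P1), $p\Vdash\chi(\dot z,\dot w)$ for some $T$-name $\dot w$, with $T\supseteq S$ small and closed. Extend $\pi$ to a $k$-isomorphism $\pi'$ on $T$. By induction, $\pi p\Vdash\chi(\pi\dot z,\pi'\dot w)$.

Suppose $p\Vdash\forall w\,\chi(\dot z,w)$, where $\chi$ is $\Sigma^1_{k+2}$. Let $\dot w$ be any $T'$-name, with $T'\supseteq S'$ small and closed. Extend $\pi^{-1}$ to a $k$-isomorphism $\rho$ on $T'$. Then $p\Vdash\chi(\dot z,\rho\dot w)$, so by induction $\pi p\Vdash\chi(\pi\dot z,\dot w)$. By (P1), $\pi p\Vdash\forall w\,\chi(\pi\dot z,w)$.

The reverse implications follow by symmetry. The last assertion is the case $k=h-1=n-2$. ∎

**Lemma 5.3.** *Let $S$ be small and closed, $\dot z$ a finite tuple of $S$-names, and $\psi$ a $\Pi^1_n$ formula. If $p\Vdash\psi(\dot z)$, then $p\restriction S\Vdash\psi(\dot z)$.*

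*Proof.* Let $q\le p\restriction S$. Choose $\beta<\omega_2$ with $S\subseteq\beta$ and $p,q\in\mathbb P_\beta$. By Lemma 5.1 there is a colour-preserving isomorphism $\pi$ with domain $\beta$ that fixes $S$ pointwise and moves all other coordinates above $\beta$. Then $\pi p\Vdash\psi(\dot z)$ by Lemma 5.2. Also $q\le p\restriction S=(\pi p)\restriction\beta$. So $q\sqcup\pi p$ is an extension of $q$ forcing $\psi(\dot z)$. ∎

## 6. There is no $\boldsymbol\Pi^1_n$ mad family

Suppose that $B=\{b:\varphi(b,r)\}$ is an infinite almost disjoint family in $L[G]$, where $\varphi$ is $\Pi^1_n$ and $r$ is a real. We show that $B$ is not maximal.

Choose a small closed $S_0$ such that:

* $r$ has an $S_0$-name $\dot r$;
* some $p^*\in G_{S_0}$ forces that $\varphi(\cdot,\dot r)$ defines an almost disjoint family;
* $L[G_{S_0}]$ contains a sequence $\langle b^k:k<\omega\rangle$ of distinct members of $B$.

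An *$S$-ultrafilter* is an element of $L[G_S]$ that is a nonprincipal ultrafilter on $\omega$ in that model. Call an $S$-ultrafilter $U$ *capturing* if the following holds for every sequence $\langle\mathcal E_k:k<\omega\rangle\in L[G_S]$ of subsets of $[\omega]^{<\omega}$:

> If $\{k:\exists t\in\mathcal E_k\ (t\cap I=\emptyset)\}\in U$ for every $I\in\mathcal I_S$, then $\{k:\exists t\in\mathcal E_k\ (t\subseteq I)\}\in U$ for some $I\in\mathcal I_S$.

**Lemma 6.1.** *Let $S_0\subseteq S\subseteq T$ be small and closed, and let $U$ be an $S$-ultrafilter. Assume that either*

(i) *$T\setminus S$ contains no children, or*

(ii) *$U$ is capturing.*

*Then every $b\in B$ that lies in $L[G_T]\setminus L[G_S]$ is disjoint from a member of $U$.*

*Proof.* Suppose $b$ is a counterexample, with $T$-name $\dot b$. Put $\mathbb K=\mathbb P_T/G_S$. For $q\in\mathbb K$ let
$$b_q=\{k:\text{some }q'\le q\text{ in }\mathbb K\text{ forces }k\in\dot b\}.$$
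The map $q\mapsto b_q$ belongs to $L[G_S]$. For $q\in G_T$ we have $b\subseteq b_q$, and hence $b_q\in U$. By genericity there is $p\in G_T$ such that
$$b_q\in U\quad\text{for every }q\le p\text{ in }\mathbb K.\tag{2}$$
By Lemma 5.3 we may also assume that $p\le p^*$ and $p\Vdash\varphi(\dot b,\dot r)$.

**Two copies.** Apply Lemma 5.1 twice to get isomorphisms $\pi_e:T\to T_e$, for $e=0,1$, that fix $S$ pointwise. For the second application take $\beta\supseteq T_0$. In case (i), send all roots of $T\setminus S$ to roots of colour 0. This is legal because they have no children in $T$. In case (ii), preserve all colours.

Then $T_0\cap T_1=S$. A root in $T_0\setminus S$ is adjacent to a root in $T_1\setminus S$ only if both have colour 1, which never happens in case (i). Put $\dot b_e=\pi_e\dot b$. Both maps preserve the colours of children, so Lemma 5.2 gives
$$\pi_ep\Vdash\varphi(\dot b_e,\dot r).$$

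**Amalgamation.** Put $\mathbb K^*=\mathbb P_{T_0\cup T_1}/G_S$. Given $p_0,p_1\in\mathbb K$, choose $u\in G_S$ below both $p_0\restriction S$ and $p_1\restriction S$. There is a unique condition in $\mathbb K^*$ whose restriction to each $T_e$ is $\pi_e(u\sqcup p_e)$. Call it an *amalgam* of $p_0$ and $p_1$. It extends both $\pi_0p_0$ and $\pi_1p_1$.

Since $b\subseteq b_p\in L[G_S]$ and $b\notin L[G_S]$, there is $k\in b_p\setminus b$. So there are $p_0,p_1\le p$ in $\mathbb K$ that decide "$k\in\dot b$" in opposite ways. An amalgam of them extends $p^*$ and forces that $\dot b_0,\dot b_1$ are distinct sets satisfying $\varphi(\cdot,\dot r)$. It therefore has an extension $q\in\mathbb K^*$ such that, for some $m$,
$$q\Vdash\dot b_0\cap\dot b_1\subseteq m.\tag{3}$$

Put $q_e=\pi_e^{-1}(q\restriction T_e)$. This is an extension of $p$ in $\mathbb K$. Let $J_e$ be the set of roots $i\in D^{q_e}\setminus S$ such that $\pi_ei$ has colour 1. For $q'\le q_e$ put
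$$t_e(q')=\bigcup_{i\in J_e}s_i^{q'}\setminus\ell^q.$$

Suppose $q_e'\le q_e$ in $\mathbb K$ for $e=0,1$, and $t_0(q_0')\cap t_1(q_1')=\emptyset$. Then an amalgam of $q_0'$ and $q_1'$ extends $q$. Indeed, every requirement in the definition of the order concerns only $T_0$ or only $T_1$, apart from (O1) for pairs in $\pi_0[J_0]\times\pi_1[J_1]$. The disjointness assumption gives (O1) for those pairs.

To contradict (3), it is thus enough to find $k\ge m$ and $q'_e\le q_e$ in $\mathbb K$ such that
$$q_0'\Vdash k\in\dot b,\qquad q_1'\Vdash k\in\dot b,\qquad t_0(q_0')\cap t_1(q_1')=\emptyset.\tag{4}$$

**Case (i).** Here $J_0=J_1=\emptyset$. By (2) there is $k\ge m$ in $b_{q_0}\cap b_{q_1}$, which gives (4).

**Case (ii).** Let $I=m'\cup\bigcup_{j\in J}a_j\in\mathcal I_S$. Choose $u\in G_S$ below $q\restriction S$ with $\ell^u\ge m'$ and $J\subseteq D^u$, and put $q_e^I=u\sqcup q_e$. We claim that
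$$t_e(q')\cap I=\emptyset\quad\text{for every }q'\le q_e^I\text{ in }\mathbb K.\tag{5}$$
For $i\in J_e$, the set $s_i^{q'}$ has no points in $[\ell^q,\ell^u)$. Moreover $i$ has colour 1, so it is adjacent to each $j\in J$. By (O1), $s_i^{q'}\cap s_j^{q'}\subseteq\ell^u$. Finally $s_j^{q'}=a_j\cap\ell^{q'}$, because $q'\restriction S\in G_S$. This proves (5).

In $L[G_S]$ define
$$\mathcal E_k=\{t_0(q'):q'\in\mathbb K,\ q'\le q_0,\ q'\Vdash k\in\dot b\}.$$
For every $I\in\mathcal I_S$, the set $\{k:\exists t\in\mathcal E_k\ (t\cap I=\emptyset)\}$ includes $b_{q_0^I}$ by (5). So it belongs to $U$ by (2). Since $U$ is capturing, there is $I\in\mathcal I_S$ such that
$$Y=\{k:\exists t\in\mathcal E_k\ (t\subseteq I)\}\in U.$$
By (2) we can choose $k\ge m$ in $Y\cap b_{q_1^I}$. There is $q_0'\le q_0$ in $\mathbb K$ forcing $k\in\dot b$ with $t_0(q_0')\subseteq I$. There is also $q_1'\le q_1^I$ in $\mathbb K$ forcing $k\in\dot b$, and $t_1(q_1')\cap I=\emptyset$ by (5). This gives (4). ∎

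We next obtain capturing ultrafilters by adding only roots.

**Lemma 6.2.** *Let $S_1$ be small and closed. Let $R\in L$ be a set of $\aleph_1$ roots $i$ above $S_1$, all of colour 1 and with $Z_i=\emptyset$. Put $S=S_1\cup R$. Then every infinite $y\subseteq\omega$ in $L[G_S]$ belongs to a capturing $S$-ultrafilter.*

*Proof.* Work in $L[G_S]$. Fix an infinite $Y\subseteq\omega$ and a sequence $\langle\mathcal E_k:k<\omega\rangle$. We claim that there are an infinite $Y'\subseteq Y$ and $I\in\mathcal I_S$ such that either

* for all $k\in Y'$, every member of $\mathcal E_k$ meets $I$; or
* for all $k\in Y'$, some member of $\mathcal E_k$ is included in $I$.

Suppose the first alternative is impossible. Then for each $I\in\mathcal I_S$ and all but finitely many $k\in Y$, some member of $\mathcal E_k$ is disjoint from $I$. For each $i\in R$, the set $S\setminus\{i\}$ is closed and $i$ is free over it. By (P2), there is $i\in R$ such that $Y$ and $\langle\mathcal E_k\rangle$ belong to $L[G_{S\setminus\{i\}}]$. Apply Lemma 4.1 to $\bigcup_{k\in Y\setminus m}\mathcal E_k$ for every $m$. This gives the second alternative with $I=a_i$, and proves the claim.

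Since CH holds, we can build a $\subseteq^*$-decreasing $\omega_1$-sequence of infinite sets, starting with $y$, that decides every subset of $\omega$ and contains such a $Y'$ for every sequence $\langle\mathcal E_k\rangle$. It generates a capturing ultrafilter. ∎

*Proof of Theorem A.* By §§3–4, it remains to show that $B$ is not maximal.

The sets almost disjoint from all but finitely many $b^k$ form a proper ideal. It contains the finite sets and all members of $B$. Let $U_0$ be an $S_0$-ultrafilter disjoint from this ideal.

By CH in $L[G_{S_0}]$ and the bookkeeping, there is an auxiliary coordinate $i_0\notin S_0$ with $M_{i_0}=S_0$ whose names evaluate to the complements of the members of $U_0$. By Lemma 4.2, $a_{i_0}$ is an infinite pseudo-intersection of $U_0$.

Apply Lemma 6.2 with $S_1=S_0\cup\{i_0\}$. We obtain $S=S_1\cup R$ and a capturing $S$-ultrafilter $U$ containing $a_{i_0}$. Then $U_0\subseteq U$, and $S\setminus S_0$ contains no children.

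Every $b\in B$ is disjoint from a member of $U$:

* if $b\in L[G_{S_0}]$, by the choice of $U_0$;
* if $b\in L[G_S]\setminus L[G_{S_0}]$, by Lemma 6.1(i) applied to $S_0\subseteq S$ and $U_0$;
* if $b\notin L[G_S]$, by Lemma 6.1(ii) applied to $U$ and any small closed $T\supseteq S$ with $b\in L[G_T]$.

In $L[G]$ we have $|U|=\aleph_1<\mathfrak p$. So $U$ has an infinite pseudo-intersection, and this set is almost disjoint from every member of $B$. ∎

## 7. Linear towers and Hamel bases

We use the fact that a Borel injection between Polish spaces maps $\boldsymbol\Pi^1_n$ sets to $\boldsymbol\Pi^1_n$ sets. This follows from the Lusin–Suslin theorem; see [FKLM, §2].

*Proof of Theorem C(1).* A maximal linear tower is a subset of $[\omega]^\omega$ that is linearly ordered by $\subseteq^*$ and has no infinite pseudo-intersection. Let such a tower $X$ be the projection of a $\boldsymbol\Pi^1_n$ set $Q\subseteq[\omega]^\omega\times[0,1]$. Define
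$$\Phi(x,w)=\{(k,j)\in x\times\omega:j\le2^k(|x\cap k|+w)\}.$$
This set has finite columns and projects onto $x$. If $w<w'$, then $\Phi(x,w)\subseteq\Phi(x,w')$, with infinite difference. So $\Phi$ is a Borel injection.

If $x\subseteq^*x'$ and $x'\setminus x$ is infinite, then $|x'\cap k|-|x\cap k|\to\infty$. Hence $\Phi(x,w)\subseteq^*\Phi(x',w')$ for all $w,w'$, again with infinite difference. Thus $\Phi[Q]$ is a $\boldsymbol\Pi^1_n$ linear tower on $\omega\times\omega$. An infinite pseudo-intersection of it would project to an infinite pseudo-intersection of $X$. ∎

**Lemma 7.1.** *Let $P\subseteq\mathbb R$ be nonempty, perfect and linearly independent over $\mathbb Q$. There are Borel maps $f:\mathbb R\times2^\omega\to P$ and $\rho:\mathbb R\to2^\omega$ such that $\rho(x+f(x,z))=z$ for all $x$ and $z$.*

*Proof.* Write $\|t\|$ for the distance from $t$ to $\mathbb Z$. We choose reals $\lambda_k$ and nonempty relatively open sets $O_s\subseteq P$, for $s\in4^{<\omega}$. We require that $\operatorname{diam}O_s\le2^{-|s|}$, that $\overline{O_{s^\frown j}}\subseteq O_s$, and that
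$$\|\lambda_kp-j/4\|<1/8\qquad\text{whenever }|s|=k\text{ and }p\in O_{s^\frown j}.$$
Given the sets at level $k$, choose distinct points $p_{s,j}\in O_s$ for $s\in 4^k$ and $j<4$. They are linearly independent. By Kronecker's theorem, some real $\lambda_k$ satisfies $\|\lambda_kp_{s,j}-j/4\|<1/8$ for all $s$ and $j$. Let $O_{s^\frown j}$ be a sufficiently small neighbourhood of $p_{s,j}$.

Given $x$ and $z$, let $j_k<4$ be least such that $\|\lambda_kx+j_k/4-z(k)/2\|\le1/8$. Let $f(x,z)$ be the point of $\bigcap_kO_{\langle j_0,\dots,j_k\rangle}$. Then
$$\|\lambda_k(x+f(x,z))-z(k)/2\|<1/4\quad\text{for all }k.$$
So we may put $\rho(y)(k)=0$ if $\|\lambda_ky\|<1/4$, and $\rho(y)(k)=1$ otherwise. ∎

*Proof of Theorem C(2).* Let $H$ be a $\boldsymbol\Sigma^1_{n+1}$ Hamel basis containing a perfect set $P$. By FP, there is a function $F:H\setminus P\to\omega^\omega$ with $\boldsymbol\Pi^1_n$ graph. Fix a Borel injection $\iota:\mathbb R\times\omega^\omega\to2^\omega$, take $f$ and $\rho$ from Lemma 7.1, and put
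$$\Psi(x,w)=x+f(x,\iota(x,w)).$$
Since $\rho\circ\Psi=\iota$, the Borel map $\Psi$ is injective. Hence $P\cup\Psi[F]$ is $\boldsymbol\Pi^1_n$. It is obtained from $H$ by keeping $P$ and adding an element of $P$ to each other basis vector. So it is a Hamel basis.

Now let $\prec$ be a $\boldsymbol\Sigma^1_{n+1}$-good wellorder of $\mathbb R$. Then $\boldsymbol\Pi^1_n$-FP holds by Corollary 2.1. Take a perfect linearly independent set $P$, which exists by Mycielski's theorem [K, §19.A]. The set
$$P\cup\{x:x\notin\operatorname{span}_{\mathbb Q}(P\cup\{y:y\prec x\})\}$$
is a Hamel basis. The relation "$z$ enumerates the $\prec$-predecessors of $x$" is $\boldsymbol\Sigma^1_{n+1}$, and non-membership in the span is coanalytic in $(x,z)$. So this basis is $\boldsymbol\Sigma^1_{n+1}$. ∎

*Proof of Theorem C(3).* Let $H$ be a $\Sigma^1_2(r)$ Hamel basis. If $H$ contains a perfect set, apply C(2), using Kondô's theorem for $\boldsymbol\Pi^1_1$-FP. Otherwise $H\subseteq L[r]$ by the Mansfield–Solovay theorem [J, Chapter 25]. Since $H$ spans $\mathbb R$, all reals then lie in $L[r]$. They therefore have a $\Sigma^1_2(r)$-good wellorder, and C(2) applies again. ∎
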